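\documentclass{amsart}
\usepackage{hyperref,enumerate}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Maximal Metrics for the Dirichlet-to-Robin Map]{A Direct Construction of Maximal Metrics for the Conformal Dirichlet-to-Robin Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'erez-Ayala proved that, when the conformal Dirichlet-to-Robin map has trivial kernel and a negative second eigenvalue, the normalized second eigenvalue is maximized by a H\"older continuous conformal factor whose square is a sum of squares of eigenfunctions. We give a short proof by two applications of the direct method. The first finds a boundary potential of least norm under a Morse index constraint. The second minimizes a coercive energy of vector-valued functions, and a convexity inequality identifies the two minimizers. Nothing is regularized and no eigenvalue is differentiated. The proof applies to every negative eigenvalue and every maximizer, and it needs no assumption on the kernel.
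\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Introduction}

Throughout, $(\overline M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge3$. We write $M$ for its interior, $\Sigma\neq\emptyset$ for its boundary, $\nu_g$ for the outward unit normal, $R_g$ for the scalar curvature and $h_g$ for the unnormalized mean curvature of $\Sigma$. With $c_n=\frac{n-2}{4(n-1)}$, the conformal Laplacian and its boundary operator are
\[
L_g=-\Delta_g+c_nR_g,\qquad B_g=\partial_{\nu_g}+2c_nh_g .
\]
We suppose that the first Dirichlet eigenvalue of $L_g$ is positive. This amounts to the finiteness of the Type II Yamabe invariant $Q(\overline M,\Sigma,[g])$; see \cite{Escobar2,Escobar3}. Each smooth function on $\Sigma$ then has exactly one extension annihilated by $L_g$, and applying $B_g$ to this extension defines the \textit{conformal Dirichlet-to-Robin map} $\D_g$. Its eigenvalues $\lambda_1(\D_g)\le\lambda_2(\D_g)\le\cdots$ tend to $+\infty$, and the number $N([g])$ of negative ones depends only on the conformal class \cite{Cox}. When $N([g])\ge1$, the class contains a scalar flat metric whose boundary has constant negative mean curvature \cite{Escobar2}.

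\subsection{Statement of Results}

Put $N=\frac{2(n-1)}{n-2}$, and let $L^N_{>0}(\Sigma)$ consist of the functions in $L^N(\Sigma)$ that are positive almost everywhere. The min-max formula for the eigenvalues of the metric $g_u=u^{\frac4{n-2}}g$ makes sense for all $u\in L^N_{>0}(\Sigma)$. It defines generalized eigenvalues $\lambda_\ell(u)$ with eigenspaces $E_\ell(u)$; see Definition \ref{GeneralizedEigen}. The problem is to maximize
\begin{equation}\label{Functional}
F_\ell(u)=\lambda_\ell(u)\left(\int_\Sigma u^N\,d\sigma_g\right)^{\frac1{n-1}},\qquad u\in L^N_{>0}(\Sigma).
\end{equation}

On closed manifolds, generalized eigenvalues of the conformal Laplacian were introduced by Ammann and Humbert \cite{Ammann}. Gursky and P\'erez-Ayala \cite{Gursky} maximized a negative second eigenvalue, assuming a trivial kernel. Humbert, Petrides and Premoselli \cite{HPP} then treated all negative eigenvalues, allowing a kernel and operators of higher order. For manifolds with boundary, the main theorem of P\'erez-Ayala \cite[Theorem 1.2]{PA} provides a maximizer of $F_2$ when $N([g])\ge2$ and $0\notin\operatorname{Spec}(\D_g)$, and describes its regularity. That theorem is contained in the case $\ell=2$ of the following one.

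\begin{theorem}\label{MainTheorem}
Suppose that $Q(\overline M,\Sigma,[g])$ is finite and that $1\le\ell\le N([g])$. Let the representative $g$ have $R_g=0$ and $h_g$ a negative constant. Then $F_\ell$ attains its maximum on $L^N_{>0}(\Sigma)$, and every maximizer $u$ has the following properties.
\begin{enumerate}[(i)]
\item There are $\phi_1,\dots,\phi_k\in E_\ell(u)$, with $1\le k\le\dim E_\ell(u)$, which belong to $C^{1,\beta}(\Sigma)\cap C^\infty(M)$ for all $\beta\in(0,1)$ and satisfy
\begin{equation}\label{SumOfSquares}
u^2=\sum_{i=1}^k\phi_i^2\quad\text{on }\Sigma .
\end{equation}
\item $u$ is Lipschitz on $\Sigma$ and smooth on $\Sigma\setminus u^{-1}(0)$, and $|\lambda_\ell(u)|\,u^{N-2}\le2c_n|h_g|$.
\item $\dim_{\mathrm H}(u^{-1}(0))\le n-2$. In particular, $u^{-1}(0)$ is a null set in $\Sigma$.
\item The $g$-harmonic extension $\hat u$ of $u$ is smooth and positive in $M$.
\end{enumerate}
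\end{theorem}

The geometric alternative of \cite[Corollary 1.3]{PA} follows in the same generality.

\begin{corollary}\label{Alternative}
Let $\ell\ge2$, and let $u$ and $\Phi=(\phi_1,\dots,\phi_k)$ be as in Theorem \ref{MainTheorem}.
\begin{enumerate}
\item If $k=1$, then the harmonic function $\phi_1$ changes sign on $\Sigma$ and satisfies $B_g(\phi_1)=\lambda_\ell(u)|\phi_1|^{\frac2{n-2}}\phi_1$ there.
\item If $k\ge2$, then $\Psi=\Phi/\hat u$ is a harmonic map from $(M,g_{\hat u})$ to the closed unit ball of $\mathbb R^k$. On $\Sigma\setminus u^{-1}(0)$ it has length one and is parallel to its normal derivative. It is also weakly free-boundary harmonic: it has finite energy, and $\int_M\hat u^2\la\nabla_g\Psi,\nabla_gX\ra\,dv_g=0$ for each bounded $X:M\to\mathbb R^k$ with $\hat u\nabla_gX\in L^2(M)$ and $X\cdot\Psi=0$ a.e.\ on $\Sigma$.
\end{enumerate}
\end{corollary}

The purpose of this paper is the proof. In \cite{PA}, as in \cite{Gursky}, the functional is penalized by $\int_\Sigma u^{-\epsilon}$. An Euler--Lagrange equation is obtained from one-sided derivatives of $\lambda_2$ and a separation argument. Moser iteration and a series of estimates uniform in $\epsilon$ then allow the penalty to be removed. Along the way, first and second generalized eigenfunctions have to be constructed and followed through two limits.

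None of these steps occurs here. We minimize $\|V\|_{L^{n-1}(\Sigma)}$ among the potentials $V$ for which $\D_g+V$ has fewer than $\ell$ negative eigenvalues. This constraint is weakly closed, so a minimizer exists. Its quadratic form is nonnegative on a subspace $H$ of codimension less than $\ell$. We then minimize a coercive energy over vector-valued functions $\Phi$ with components in $H$. This produces a competitor $|\Phi|^{N-2}$, and strict convexity forces $V=|\Phi|^{N-2}$. The maximizer is $u=|\Phi|$, and one test function shows that it is bounded. Apart from classical linear theory, the only outside result we need is Li's theorem \cite{Li} on zero sets for linear Robin problems. It is used once, for (iii), just as in \cite{PA}.

Several ingredients have precedents. Replacing an eigenvalue problem by an index constraint on potentials is a known device for the Laplacian; see \cite{GNS,KNPP,KS2}. Vinokurov \cite{Vinokurov} recently shortened the existence theory for Laplace and Steklov maximizers by passing to a weak limit first and finding its structure afterwards. We keep that order, but Section \ref{Structure} takes the place of his subdifferential calculus. Recovering an optimal potential from a nonlinear minimization problem and an equality case is classical for first eigenvalues and energies; see \cite{Egnell,BGRV}. Finally, the use of a spare component in Lemma \ref{Auxiliary} is the rank-deficiency argument of semidefinite programming \cite{BurerMonteiro,JBAS}. It is also close to the way Karpukhin and Stern \cite{KS1,KS2} obtain spectral information from Ginzburg--Landau energies with targets of large dimension.

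\subsection{Plan of the paper}
Section \ref{Preliminaries} expresses generalized eigenvalues through the Morse index and states the linear results we quote. Section \ref{MinimalPotentials} produces a potential of least norm, and Section \ref{Structure} determines its structure. Section \ref{Conclusion} treats regularity and completes the proofs.

\section{Preliminaries}\label{Preliminaries}

\noindent{\bf Assumptions and conventions.} From now on $g$ and $\ell$ are as in Theorem \ref{MainTheorem}. Gradients and integrals refer to $g$, and we omit the measures. Set
\[
a=-2c_nh_g>0,\qquad m=N([g]),\qquad p=n-1,
\]
and let $\|\cdot\|_p$ be the norm of $L^p(\Sigma)$. Thus $L_g=-\Delta_g$, $B_g=\partial_{\nu_g}-a$, and
\[
(N-2)p=N,\qquad (N-2)(p-1)=2,\qquad \frac1p+\frac2N=1 .
\]
The trace map on $W^{1,2}(M)$ is bounded into $L^N(\Sigma)$ and compact into $L^2(\Sigma)$. We use one symbol for a function and its trace. We also need Friedrichs's inequality
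\begin{equation}\label{Friedrichs}
\|\phi\|^2_{W^{1,2}(M)}\le C\left(\int_M|\nabla\phi|^2+\int_\Sigma\phi^2\right).
\end{equation}

\subsection{Generalized Eigenvalues and the Morse Index}

For $V\in L^p(\Sigma)$, of any sign, put
\[
q_V(\phi,\psi)=\int_M\la\nabla\phi,\nabla\psi\ra+\int_\Sigma(V-a)\phi\psi,\qquad q_V(\phi)=q_V(\phi,\phi).
\]
By H\"older's inequality this is a bounded symmetric form on $W^{1,2}(M)$. Its \textit{index} $\ind(V)$ is the supremum of the dimensions of the subspaces on which it is negative definite. Its kernel $\ker q_V=\{\phi:q_V(\phi,\cdot)=0\}$ is the space of weak solutions of
\[
\Delta_g\phi=0\ \text{ in }M,\qquad B_g(\phi)=-V\phi\ \text{ on }\Sigma .
\]

\begin{definition}\label{GeneralizedEigen}
For $u\in L^N_{>0}(\Sigma)$ and $j\ge1$, the \textit{$j$-th generalized eigenvalue} is
\[
\lambda_j(u)=\inf_S\max_{\phi\in S\setminus\{0\}}\R^u_g(\phi)\in[-\infty,\infty),\qquad
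\R^u_g(\phi)=\frac{q_0(\phi)}{\int_\Sigma\phi^2u^{N-2}},
\]
where $S$ runs over the $j$-dimensional subspaces of $W^{1,2}(M)$ on which the trace is injective. When $\lambda_j(u)$ is finite, the space of \textit{$j$-th generalized eigenfunctions} is $E_j(u)=\ker q_V$ with $V=-\lambda_j(u)u^{N-2}$.
\end{definition}

Since $u>0$ almost everywhere, this agrees with the definition in \cite{PA}. For $u=1$ it is the usual min-max formula for $\lambda_j(\D_g)$.

\begin{lemma}\label{Dictionary}
Let $u\in L^N_{>0}(\Sigma)$, $t\in\mathbb R$ and $j\ge1$. Then $\lambda_j(u)<-t$ if and only if $\ind(tu^{N-2})\ge j$.
\end{lemma}

\begin{proof}
Put $V=tu^{N-2}$. If $\phi$ has zero trace, then $q_V(\phi)\ge0$. Otherwise, $q_V(\phi)<0$ is equivalent to $\R^u_g(\phi)<-t$. So $q_V$ is negative definite on a $j$-dimensional space $S$ exactly when the trace is injective on $S$ and $\max_{S\setminus\{0\}}\R^u_g<-t$.
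\end{proof}

Taking $t=0$, first with $u=1$ and then with any $u$, we find
\begin{equation}\label{IndexZero}
\ind(0)=m,\qquad\text{and}\qquad\lambda_\ell(u)<0\ \text{ for all }u\in L^N_{>0}(\Sigma).
\end{equation}

\subsection{Two Results on Linear Equations}

The first is elliptic regularity for the Dirichlet-to-Neumann map, an elliptic pseudodifferential operator of order one; see \cite[Chapters 7 and 13]{Taylor}.

\begin{theorem}\label{Neumann}
Let $f\in L^\infty(\Sigma)$, let $\beta\in(0,1)$, and let $\phi\in W^{1,2}(M)$ be a weak solution of $\Delta_g\phi=0$, $\partial_{\nu_g}\phi=f$. Then $\phi\in C^{0,\beta}(\Sigma)\cap C^\infty(M)$. If $f$ is locally $C^{r,\beta}$ on an open subset of $\Sigma$, for an integer $r\ge0$, then $\phi|_\Sigma$ is locally $C^{r+1,\beta}$ on that subset.
\end{theorem}

The second is a special case of \cite[Theorem 1.1(b)]{Li}. Here $B_1$ is the open unit ball of $\mathbb R^n$.

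\begin{theorem}[Li]\label{ZeroSet}
Let $\Omega\subset\mathbb R^n$ be a $C^{1,1}$ domain, $A$ a symmetric, uniformly elliptic Lipschitz matrix field, and $\eta\in L^\infty(\partial\Omega)$. Let $v\in W^{1,2}(\Omega\cap B_1)$ be a nontrivial weak solution of
\[
\operatorname{div}(A\nabla v)=0\ \text{ in }\Omega\cap B_1,\qquad A\nabla v\cdot\nu=\eta v\ \text{ on }\partial\Omega\cap B_1,
\]
with $\Omega\cap B_1$ connected. Then $\{v=0\}\cap\partial\Omega\cap B_1$ has Hausdorff dimension at most $n-2$.
\end{theorem}

\section{Potentials of Least Norm}\label{MinimalPotentials}

Define
\[
\A=\{V\in L^p(\Sigma):\ind(V)<\ell\},\qquad\Lambda=\inf_{V\in\A}\|V\|_p .
\]
We call $V$ a \textit{minimal potential} if $V\in\A$ and $\|V\|_p=\Lambda$.

\begin{proposition}\label{Existence}
A minimal potential exists, and $\Lambda>0$. Moreover,
\begin{equation}\label{UpperBound}
F_\ell(u)\le-\Lambda\qquad\text{for all }u\in L^N_{>0}(\Sigma),
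\end{equation}
and if equality holds, then $|\lambda_\ell(u)|u^{N-2}$ is a minimal potential.
\end{proposition}

\begin{proof}
The constant $a$ lies in $\A$, because $q_a\ge0$. Since $1<p<\infty$, there is a minimizing sequence $V_j\in\A$ converging weakly in $L^p(\Sigma)$ to some $V$, and $\|V\|_p\le\Lambda$. For $\phi,\psi\in W^{1,2}(M)$, the product $\phi\psi$ lies in the dual space $L^{N/2}(\Sigma)$, so $q_{V_j}(\phi,\psi)\to q_V(\phi,\psi)$. If $q_V$ were negative definite on an $\ell$-dimensional space, then $q_{V_j}$ would be too for large $j$, since negative definite $\ell\times\ell$ matrices form an open set. Hence $V\in\A$, and $V$ is minimal. By \eqref{IndexZero} we have $0\notin\A$, so $\Lambda>0$.

Inequality \eqref{UpperBound} is trivial if $\lambda_\ell(u)=-\infty$. Otherwise, apply Lemma \ref{Dictionary} with $t=-\lambda_\ell(u)$, which is positive by \eqref{IndexZero}. It gives $|\lambda_\ell(u)|u^{N-2}\in\A$, and the norm of this potential is $-F_\ell(u)$.
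\end{proof}

\section{Structure of Minimal Potentials}\label{Structure}

We first attach to every closed subspace a potential of the desired form.

\begin{lemma}\label{Auxiliary}
Let $H$ be a closed subspace of $W^{1,2}(M)$. There is $\Phi=(\phi_1,\dots,\phi_{m+1})$, with all $\phi_i\in H$, such that the potential $U=|\Phi|^{N-2}\in L^p(\Sigma)$ satisfies
\begin{equation}\label{Variations}
q_U(\phi_i,\psi)=0\quad\text{and}\quad q_U(\psi)\ge0\qquad\text{for all }\psi\in H\text{ and all }i.
\end{equation}
\end{lemma}

\begin{proof}
On the space of maps $\Phi:M\to\mathbb R^{m+1}$ with components in $H$, consider
\[
J(\Phi)=\int_M|\nabla\Phi|^2+\frac2N\int_\Sigma|\Phi|^N-a\int_\Sigma|\Phi|^2 .
\]
Since $N>2$, we have $\frac2Ns^N-as^2\ge s^2-C$ for $s\ge0$, so $J$ is coercive by \eqref{Friedrichs}. Its first two terms are convex and continuous, hence weakly lower semicontinuous. The third is continuous along weakly convergent sequences, by compactness of the trace. Thus $J$ has a minimizer $\Phi$. The vanishing of the first variation is the first assertion in \eqref{Variations}.

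Next, $q_0$ is negative definite on the span of the $\phi_i$. Indeed, let $\phi=e\cdot\Phi$ with $e\in\mathbb R^{m+1}$ a unit vector. Then $q_U(\phi)=0$ and $|\phi|\le|\Phi|$, so
\[
q_0(\phi)=-\int_\Sigma U\phi^2\le-\int_\Sigma|\phi|^N .
\]
This is negative unless $\phi$ has zero trace. In that case $\int_M|\nabla\phi|^2=q_U(\phi)=0$, and $\phi=0$ by \eqref{Friedrichs}.

As $\ind(0)=m$, the $m+1$ functions $\phi_i$ are therefore linearly dependent. Choose a unit vector $e$ with $e\cdot\Phi\equiv0$. For $\psi\in H$ and $t\ge0$, the cross terms vanish and
\[
J(\Phi+\sqrt t\,\psi e)=\sum_iq_0(\phi_i)+t\,q_0(\psi)+\frac2N\int_\Sigma\big(|\Phi|^2+t\psi^2\big)^{N/2}.
\]
By dominated convergence, the right derivative at $t=0$ is $q_0(\psi)+\int_\Sigma U\psi^2=q_U(\psi)$. It is nonnegative because $\Phi$ minimizes $J$.
\end{proof}

\begin{proposition}\label{EulerLagrange}
If $V$ is a minimal potential, then $V=|\Phi|^{N-2}$ a.e.\ on $\Sigma$ for some $\Phi=(\phi_1,\dots,\phi_k)$, $k\ge1$, whose components are linearly independent elements of $\ker q_V$.
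\end{proposition}

\begin{proof}
Let $S$ be a subspace of dimension $\ind(V)<\ell$ on which $q_V$ is negative definite, and let
\[
H=\{\psi\in W^{1,2}(M):q_V(\psi,f)=0\text{ for all }f\in S\}.
\]
Then $H$ is closed and $W^{1,2}(M)=S\oplus H$. Also $q_V\ge0$ on $H$, since otherwise $S$ could be enlarged.

Let $\Phi$ and $U$ be given by Lemma \ref{Auxiliary} for this $H$. Every $\ell$-dimensional subspace meets $H$ nontrivially, and $q_U\ge0$ on $H$. Hence $U\in\A$, and so $\|V\|_p\le\|U\|_p$. Using $q_U(\phi_i)=0$ and $|\Phi|^2=U^{p-1}$, we get
\begin{equation}\label{Key}
0\le\sum_iq_V(\phi_i)=\int_\Sigma(V-U)\,U^{p-1}\le\frac1p\int_\Sigma\big(|V|^p-U^p\big)\le0 .
\end{equation}
The middle inequality holds pointwise, because the strictly convex function $s\mapsto|s|^p/p$ lies above its tangent line at $s=U$, and it is strict wherever $V\neq U$. Therefore $V=U$ almost everywhere.

Now $q_V(\phi_i,\cdot)$ vanishes on $H$ by \eqref{Variations}, and on $S$ because $\phi_i\in H$. Thus $\phi_i\in\ker q_V$. Finally, $\Phi$ takes values in the orthogonal complement of $\{e\in\mathbb R^{m+1}:e\cdot\Phi\equiv0\}$, and its components in an orthonormal basis of that complement are linearly independent. There is at least one of them, as $\|V\|_p=\Lambda>0$.
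\end{proof}

\section{Regularity and Maximality: Proof of Theorem \ref{MainTheorem}}\label{Conclusion}

\begin{proposition}\label{Regularity}
Let $V$ and $\Phi$ be as in Proposition \ref{EulerLagrange}. Then $V\le a$, and each $\phi_i$ lies in $C^{1,\beta}(\Sigma)\cap C^\infty(M)$ for all $\beta\in(0,1)$. The set $Z=\{x\in\Sigma:\Phi(x)=0\}$ has Hausdorff dimension at most $n-2$, and $\Phi|_\Sigma$ is smooth on $\Sigma\setminus Z$.
\end{proposition}

\begin{proof}
Fix a unit vector $e\in\mathbb R^k$, and put $\phi=e\cdot\Phi$ and $\psi=(\phi-a^{1/(N-2)})_+$. Since $\phi\in\ker q_V$,
\[
0=q_V(\phi,\psi)=\int_M|\nabla\psi|^2+\int_\Sigma\big(|\Phi|^{N-2}-a\big)\phi\psi .
\]
Where $\psi>0$ we have $|\Phi|\ge\phi>a^{1/(N-2)}$, so the boundary integrand is positive there. Hence $\psi=0$ a.e.\ on $\Sigma$. Letting $e$ run over a countable dense set gives $V=|\Phi|^{N-2}\le a$.

The map $\Phi$ is harmonic, with Neumann data
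\[
\partial_{\nu_g}\Phi=G(\Phi),\qquad G(y)=(a-|y|^{N-2})y .
\]
The function $G$ is $C^1$ on $\mathbb R^k$ and smooth away from the origin. As $G(\Phi)$ is bounded on $\Sigma$, Theorem \ref{Neumann} gives $\Phi\in C^{0,\beta}(\Sigma)\cap C^\infty(M)$. Then $G(\Phi)\in C^{0,\beta}(\Sigma)$, so $\Phi\in C^{1,\beta}(\Sigma)$. On the open set $\Sigma\setminus Z$ this step can be repeated indefinitely.

Since $M$ is connected, the nonzero harmonic function $\phi_1$ does not vanish identically on any nonempty open set \cite{Aronszajn}. It satisfies $\partial_{\nu_g}\phi_1=(a-V)\phi_1$ with $a-V$ bounded. Cover $\Sigma$ by finitely many coordinate half-balls and apply Theorem \ref{ZeroSet} in each, with $A=\sqrt{\det g}\,(g^{ij})$. As $Z\subset\{\phi_1=0\}\cap\Sigma$, we obtain $\dim_{\mathrm H}Z\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Take a minimal potential $V$, write $V=|\Phi|^{N-2}$ by Proposition \ref{EulerLagrange}, and set $u=|\Phi|$ on $\Sigma$. By Proposition \ref{Regularity}, $u\in L^N_{>0}(\Sigma)$. Since $\ind(u^{N-2})<\ell$, Lemma \ref{Dictionary} gives $\lambda_\ell(u)\ge-1$. Hence
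\[
F_\ell(u)=\lambda_\ell(u)\|V\|_p\ge-\Lambda .
\]
By \eqref{UpperBound}, $u$ is a maximizer and the maximum is $-\Lambda$.

Now let $u$ be any maximizer. By Proposition \ref{Existence}, $V=|\lambda_\ell(u)|u^{N-2}$ is a minimal potential, and $\ker q_V=E_\ell(u)$ by definition. Apply Propositions \ref{EulerLagrange} and \ref{Regularity} to $V$, and multiply the resulting $\Phi$ by $|\lambda_\ell(u)|^{-1/(N-2)}$. Then $u=|\Phi|$ on $\Sigma$, after modifying $u$ on a null set. This gives (i), (ii) and (iii); the bound $k\le\dim E_\ell(u)$ holds because the $\phi_i$ are independent. Since $u$ is continuous, nonnegative and not identically zero, (iv) follows from interior regularity and the strong maximum principle.
\end{proof}

We end with the corollary. The computation in its second part follows \cite[Section 7]{PA}.

\begin{proof}[Proof of Corollary \ref{Alternative}]
Let $V=|\lambda_\ell(u)|u^{N-2}$. This is a minimal potential, and $V\le a$.

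(1) The equation holds because $u=|\phi_1|$. If $\phi_1$ did not change sign on $\Sigma$, then $0=q_V(\phi_1,1)=\pm\int_\Sigma(V-a)u$ would force $V\equiv a$. But for small $\epsilon\in(0,a)$, the Poincar\'e and trace inequalities give $q_{a-\epsilon}\ge0$ on the hyperplane $\{\int_M\psi=0\}$. Since $\ell\ge2$, this means $a-\epsilon\in\A$, contradicting the minimality of $V$.

(2) The maximum principle, applied to $e\cdot\Phi-\hat u$ for unit vectors $e$, gives $|\Phi|\le\hat u$. Consider the identity
\[
\hat u^2\nabla\Psi=\hat u\nabla\Phi-\Phi\nabla\hat u .
\]
The right side is divergence free, which says that $\Psi$ is $g_{\hat u}$-harmonic. Both $\Phi$ and $\hat u$ are smooth up to $\Sigma\setminus u^{-1}(0)$. There $|\Psi|=1$, and the normal component of the right side is a multiple of $\Phi$. As $u$ is Lipschitz, $\hat u\in W^{1,2}(M)$, so $\hat u|\nabla\Psi|\le|\nabla\Phi|+|\nabla\hat u|$ lies in $L^2(M)$ and the energy is finite. For $X$ as in the statement, $\hat uX$ and $\Phi\cdot X$ belong to $W^{1,2}(M)$, and
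\[
\int_M\hat u^2\la\nabla\Psi,\nabla X\ra=\int_M\la\nabla\Phi,\nabla(\hat uX)\ra-\int_M\la\nabla\hat u,\nabla(\Phi\cdot X)\ra .
\]
The first integral on the right equals $\int_\Sigma(a-V)u\,\Phi\cdot X=0$. The second vanishes because $\hat u$ is harmonic and $\Phi\cdot X$ has zero trace.
\end{proof}

\end{document}
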